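\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\ff}{\mathcal F}
\newcommand{\bb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\dd}{\mathcal D}
\newcommand{\hh}{\mathcal H}
\newcommand{\jj}{\mathcal J}
\newcommand{\mm}{\mathcal M}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Non-trivial intersecting families via greedy covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A family of sets is {\it intersecting} if it has no two disjoint members. Generalizing results of Han and Kohayakawa and of Kostochka and Mubayi, Kupavskii bounded the size of an intersecting family of $k$-sets in terms of a minimal subfamily of the sets that avoid its most popular element. We give a short proof of this theorem, including the cases of equality. The shifting and switching steps of the original proof are replaced by one partition, defined by a greedy rule, and the Kruskal--Katona theorem is applied to each of its classes.
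\end{abstract}
\maketitle

\section{Introduction}

We write $[a,b]=\{a,\ldots,b\}$ and $[n]=[1,n]$, and ${X\choose k}$ stands for the collection of $k$-element subsets of $X$. A family is {\it intersecting} if no two of its members are disjoint. It is {\it non-trivial} if, in addition, no element lies in all of them. For a family $\ff$, let $\bigcap\ff$ be the intersection of its members, and put
$$\ff(i):=\{F\setminus\{i\}: i\in F\in\ff\},\qquad \ff(\bar i):=\{F\in\ff: i\notin F\}.$$
The {\it diversity} of $\ff$ is $\gamma(\ff):=\min_i|\ff(\bar i)|$. Throughout the paper, $n>2k\ge 8$.

By the Erd\H os--Ko--Rado theorem \cite{EKR}, an intersecting family in ${[n]\choose k}$ has at most ${n-1\choose k-1}$ members. Hilton and Milner \cite{HM} showed that the largest non-trivial one is $\hh_k$, where, for $2\le u\le k$,
$$\hh_u:=\Big\{F\in{[n]\choose k}: [2,u+1]\subset F,\ \text{ or }\ 1\in F\text{ and }F\cap[2,u+1]\ne\emptyset\Big\}.$$
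We have $|\hh_2|=|\hh_3|$, since one passes from $\hh_2$ to $\hh_3$ by trading the sets with $F\cap[4]=\{2,3\}$ for those with $F\cap[4]=\{1,4\}$. Frankl proved that each $\hh_u$ is extremal under a condition on the maximum degree. We need one case of his theorem.

\begin{thm}[Frankl \cite{Fra}]\label{thmfr}
Let $\ff\subset{[n]\choose k}$ be intersecting, with $|\ff(i)|\le{n-1\choose k-1}-{n-4\choose k-1}$ for all $i\in[n]$. Then $|\ff|\le|\hh_3|$, with equality only if $\ff$ is isomorphic to $\hh_2$ or $\hh_3$.
\end{thm}

Finer results take into account the structure of $\ff(\bar1)$. For a non-empty intersecting family $\mm\subset{[2,n]\choose k}$, let
$$\ff_\mm:=\mm\cup\Big\{F\in{[n]\choose k}: 1\in F,\ F\cap M\ne\emptyset\text{ for all }M\in\mm\Big\}.$$
This is the unique inclusion-maximal intersecting family among those with $\ff(\bar 1)=\mm$. For $i\in[k]$, let $\jj_i$ be the family $\ff_\mm$ with $\mm=\{[2,k+1],[i+1,k+i]\}$. In particular, $\jj_1=\hh_k$. Counting the sets of $\jj_1(1)\setminus\jj_{s+1}(1)$ by their smallest element, we get
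\begin{equation}\label{eqj}
|\jj_1|-|\jj_{s+1}|=\sum_{j=1}^{s}{n-k-1-j\choose k-2}-1\qquad\text{for }s\in[k-1].
\end{equation}
For $k=4$ we have $|\jj_2|=|\hh_3|$. Indeed, each of the two families consists of the sets that contain $1$ and meet a fixed triple, together with $n-4$ further sets.

Han and Kohayakawa \cite{HK} proved that $\jj_2$ is a largest intersecting family of diversity at least $2$. Kostochka and Mubayi \cite{KM} described the intersecting families larger than $\jj_3$ when $n$ is large, and Huang and Peng \cite{HP} determined the next extremal families after $\jj_2$ for all $n>2k$. The subject of this paper is the following general theorem of Kupavskii, which first appeared in \cite{Kup18}. Call $\mm$ {\it minimal w.r.t.\ common intersection} if deleting any one of its members enlarges $\bigcap\mm$. The intersection of the empty family is taken to be $[2,n]$, so a family consisting of one set is minimal.

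\begin{thm}[Kupavskii \cite{Kup}]\label{thmmain}
Let $n>2k\ge8$ and $3\le t\le k$. Let $\ff\subset{[n]\choose k}$ be an intersecting family with $\gamma(\ff)=|\ff(\bar1)|$.
\begin{enumerate}
\item If $\mm\subset\ff(\bar1)$ is minimal w.r.t.\ common intersection and $|\bigcap\mm|=t$, then
\begin{equation}\label{eqmain1}|\ff|\le|\ff_\mm|.\end{equation}
For $k\ge5$, equality holds exactly when $\ff$ is isomorphic to $\ff_\mm$. For $k=4$ and $t=3$, it holds exactly when $\ff$ is isomorphic to $\jj_2$, $\hh_3$ or $\hh_2$.
\item If $|\bigcap\ff(\bar1)|\le t$, then
\begin{equation}\label{eqmain2}|\ff|\le|\jj_{k-t+1}|.\end{equation}
For $k\ge5$, equality implies that $\ff$ is isomorphic to $\jj_i$ for some $i\ge k-t+1$. If also $n\ge3k-t$, then $i=k-t+1$.
\end{enumerate}
\end{thm}

The statement above makes one correction. The list for $k=4$ in \cite{Kup} consists only of $\jj_2$ and $\hh_3$ (denoted there by $\mathcal E_{n-k}$). The family $\hh_2$ has to be added, since it has the same size and satisfies the hypothesis with $\mm=\{\{2,3,4,5\},\{2,3,4,6\}\}$. The corrected list agrees with that of \cite{HK}.

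It is noted in \cite{Kup} that $\hh_2$ violates \eqref{eqmain2} for $t=2$ and large $n$. Our proof gives the correct bound in this case with no extra work.

\begin{prop}\label{propt2}
Let $\ff\subset{[n]\choose k}$ be intersecting, with $\gamma(\ff)=|\ff(\bar1)|$ and $|\bigcap\ff(\bar1)|\le2$. Then $|\ff|\le\max\{|\hh_2|,|\jj_{k-1}|\}$.
\end{prop}
This is sharp, because both $\hh_2$ and $\jj_{k-1}$ satisfy the assumptions.

The proof in \cite{Kup} first reduces to $\gamma(\ff)\le{n-4\choose k-3}$, using the strengthening of Frankl's theorem from \cite{KZ}. We use Theorem~\ref{thmfr} for this reduction and for nothing else. The main work comes after it. In \cite{Kup}, the family is shifted and then transformed into $\ff_\mm$ by three rounds of bipartite switching, which rely on cross-intersecting inequalities from \cite{KZ,Kup18}. The second part needs more shifting and a separate lemma comparing the minimal families.

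Here the family is never modified. We label every set of $\ff\setminus\ff_\mm$ and of $\ff_\mm\setminus\ff$ by a greedily chosen cover of $\mm$. The Kruskal--Katona theorem then shows that each label occurs in $\ff_\mm\setminus\ff$ at least as often as in $\ff\setminus\ff_\mm$. The two parts of Theorem~\ref{thmmain} come from two ways of ordering the ground set.

\medskip
{\bf Remark.} Our partition grew out of the bipartite switching of \cite{FK,KZ,Kup}. The classes with one-element labels correspond to the first round of switching in \cite{Kup}, and covers of $\mm$ occur in its last round. The idea of applying the small diversity case to $\hh_3$ itself is also from \cite{Kup}. Property \eqref{eqg} below is the familiar property of fingerprints in the Kleitman--Winston algorithm \cite{KW}.

Short proofs of the theorems of Han--Kohayakawa and Huang--Peng were given in \cite{WLF}. Recently, Huang and Kupavskii \cite{HuK} extended the inequalities of Theorem~\ref{thmmain} to cross-intersecting pairs, using a generalization of the core of the original argument and a new shifting operation. Lemma~\ref{lemkk} below is not new in substance. The inequality of its first part appears in \cite{HuK} in the language of cross-intersecting families, and estimates like its second part are used in \cite{FT,KZ}. We include its short proof.

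\section{Proof of Theorem~\ref{thmmain}}
\subsection{Preliminaries}

For a family $\cc$, let $\partial_a\cc$ be the family of $a$-sets contained in some member of $\cc$. We use the Kruskal--Katona theorem in the form due to Lov\'asz \cite{Lov}: {\it if $c>a\ge 1$ and $\cc$ is a family of $c$-sets with $|\cc|={y\choose c}$ for a real $y\ge c$, then $|\partial_a\cc|\ge{y\choose a}$.}

\begin{lem}\label{lemkk}
Let $c>a\ge1$, and let $\cc$ be a non-empty family of $c$-sets.
\begin{itemize}
\item[(i)] If $|\cc|\le{a+c\choose c}$, then $|\partial_a\cc|\ge|\cc|$. Equality requires $|\cc|={a+c\choose c}$.
\item[(ii)] If $a\ge2$ and $|\cc|\le{a+c-1\choose c}$, then $|\partial_a\cc|-|\cc|\ge{c\choose a}-1$. For $a\ge3$, equality requires $|\cc|=1$.
\end{itemize}
\end{lem}
\begin{proof}
Write $|\cc|={y\choose c}$ with $y\ge c$. Then $|\partial_a\cc|-|\cc|$ is at least
$$f(y):={y\choose a}-{y\choose c}={y\choose a}\big(1-\rho(y)\big),\qquad\text{where }\ \rho(y):=\prod_{i=a}^{c-1}\frac{y-i}{i+1}.$$
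For $y\ge c$ the function $\rho$ is strictly increasing, and $\rho(a+c)=1$. This gives (i).

On $[c,a+c)$ the function $1-\rho$ is positive and concave, so $\log f$ is strictly concave there. Put $y_0=a+c-2\ge c$. By Pascal's rule, $f(y_0+1)-f(y_0)={y_0\choose a-1}-{y_0\choose c-1}=0$. Hence $f$ strictly increases on $[c,y_0]$ and is at least $f(y_0)$ on $[y_0,y_0+1]$. Since $f(c)={c\choose a}-1$, and $y_0>c$ for $a\ge3$, we get (ii).
\end{proof}

We now define the partition. Put $X:=[2,n]$ and $m:=n-k-1\ge k$, so that the complement in $X$ of a $k$-set has size $m$. Let $\ff\subset{[n]\choose k}$ be intersecting, put $\bb:=\ff(\bar1)$, and let $\mm$ be any non-empty subfamily of $\bb$. A {\it cover} is a subset of $X$ that meets every member of $\mm$. The family $\ff_\mm(1)$ consists of all covers of size $k-1$, and it contains $\ff(1)$. For $B\in\bb\setminus\mm$, the set $X\setminus B$ is a cover, because no member of $\mm$ is contained in $B$.

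Fix a linear order on $X$. Given a cover $Z$, go through its elements in this order, and keep an element if it lies in some member of $\mm$ that contains none of the elements kept earlier. The kept elements form a cover $g(Z)$ of size at most $|\mm|$. Deleting elements that were not kept has no effect on the procedure, and therefore
\begin{equation}\label{eqg}
g(Z)\subset Z'\subset Z\quad\text{implies}\quad g(Z')=g(Z).
\end{equation}
For $S\subset X$, put
$$\bb_S:=\{B\in\bb\setminus\mm: g(X\setminus B)=S\},\qquad \dd_S:=\{A\in\ff_\mm(1)\setminus\ff(1): g(A)=S\},$$
and $d_S:=|\dd_S|-|\bb_S|$. These classes partition $\bb\setminus\mm$ and $\ff_\mm(1)\setminus\ff(1)$, respectively, so
\begin{equation}\label{eqsum}
|\ff_\mm|-|\ff|=\sum_S d_S.
\end{equation}
Clearly, $d_S\ge0$ if $\bb_S$ is empty. To treat the other classes, let $\cc_S:=\{X\setminus(B\cup S):B\in\bb_S\}$. This is a family of $|\bb_S|$ sets of size $m-|S|$.

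\begin{lem}\label{lemclass}
If $|S|=v\le k-2$, then $d_S\ge|\partial_{k-1-v}\,\cc_S|-|\cc_S|$.
\end{lem}
\begin{proof}
Let $E\in\partial_{k-1-v}\,\cc_S$. Then $A:=S\cup E$ is a $(k-1)$-set with $S\subset A\subset X\setminus B$ for some $B\in\bb_S$. It is a cover, and $g(A)=S$ by \eqref{eqg}. Also $A\notin\ff(1)$, since $A\cup\{1\}$ is disjoint from $B$. Thus $E\mapsto S\cup E$ is an injection into $\dd_S$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmmain}}

We first prove both parts with the hypothesis $\gamma(\ff)=|\bb|$ replaced by
\begin{equation}\label{eqsmall}
|\bb|\le{n-4\choose k-3}={n-4\choose m}.
\end{equation}
The remaining case is treated at the end.

\medskip
{\bf The first part.} Let $\mm=\{M_1,\ldots,M_z\}$ and $T=\bigcap\mm$. By minimality, for each $l\in[z]$ there is an element $p_l\in X$ that is not in $M_l$ but lies in all the other members of $\mm$. Put $P=\{p_1,\ldots,p_z\}$. Since $M_1\supset T\cup\{p_2,\ldots,p_z\}$, we have $z\le k-t+1$. Order $X$ so that the elements of $T$ come first, followed by $p_1,\ldots,p_z$ and then by the rest.

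Consider a non-empty class $\bb_S$, and put $v=|S|$. We claim that $v\le k-2$ and
\begin{equation}\label{eqclass}
|\cc_S|\le{n-2-2v\choose m-v}.
\end{equation}
Let $B\in\bb_S$. If the first element of $X\setminus B$ is in $T$, then it lies in all members of $\mm$, so $v=1$. If it is in $P$, then it lies in all members but one, so $v\le2$. This leads to three cases.
\begin{itemize}
\item If $v=1$, then $|\cc_S|\le{n-4\choose k-3}<{n-4\choose k-2}={n-4\choose m-1}$ by \eqref{eqsmall}.
\item If $v=2$, then all members of $\bb_S$ contain $T$, so $|\cc_S|\le{n-3-t\choose m-2}\le{n-6\choose m-2}$.
\item If $v\ge3$, then all members of $\bb_S$ contain $T\cup P$, which has size $t+z\ge v+3$. Hence $v\le k-3$ and $|\cc_S|\le{n-4-2v\choose m-v}<{n-2-2v\choose m-v}$.
\end{itemize}
The claim follows. For $a=k-1-v$ and $c=m-v$, the right hand side of \eqref{eqclass} is ${a+c\choose c}$. Lemmas~\ref{lemclass} and~\ref{lemkk}(i) give $d_S\ge0$, and \eqref{eqsum} yields \eqref{eqmain1}.

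Suppose that $|\ff|=|\ff_\mm|$ but $\ff\ne\ff_\mm$. Then some class $\bb_S$ is non-empty, and \eqref{eqclass} is an equality for every such class. This forces $v=2$ and $t=3$, and $\bb_S$ must consist of all $k$-subsets of $X$ that contain $T$ and avoid $S$. Since $m\ge4$, one of these sets $B$ also avoids $p_1$ and $p_2$, and so $S=g(X\setminus B)=\{p_1,p_2\}$. Therefore
\begin{equation}\label{eqeq}
\bb\setminus\mm=\Big\{B\in{X\choose k}: T\subset B,\ p_1,p_2\notin B\Big\}.
\end{equation}
In particular, the pair $\{p_1,p_2\}$ is determined by $\ff$ and $\mm$. For $k\ge5$ this is impossible, because the argument could have been run with a different pair. Indeed, if $z\ge3$, then we can renumber $\mm$, and if $z=2$, then there are $|M_2\setminus M_1|=k-3\ge2$ choices for $p_1$.

Thus $k=4$, $t=3$ and $z=2$, and $\ff_\mm$ is isomorphic to $\jj_2$. By \eqref{eqeq}, $\bb$ consists of all $4$-subsets of $X$ that contain $T$. Then every member of $\ff(1)$ meets $T$, so $\ff$ lies in a copy of $\hh_3$. It equals this copy, since $|\jj_2|=|\hh_3|$. Conversely, all the families listed in the first part of the theorem have size $|\ff_\mm|$.

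\medskip
{\bf The second part.} For $t=k$, apply the first part to a single member of $\bb$. So let $t<k$. The argument below works for every $t\ge1$.

Choose distinct elements $x_1,\ldots,x_k\in X$ one at a time, so that $x_i$ lies in as many as possible of the members of $\bb$ that contain $x_1,\ldots,x_{i-1}$. Then $M:=\{x_1,\ldots,x_k\}$ belongs to $\bb$, and $\bigcap\bb=\{x_1,\ldots,x_r\}$ for some $0\le r\le t$. Use the partition for $\mm=\{M\}$ and an order that begins with $x_1,\ldots,x_k$. Now $|\ff_\mm|=|\jj_1|$, and the only labels are the singletons $\{x_i\}$, so we write $\bb_i,\dd_i,d_i$. The class $\bb_i$ consists of the members of $\bb$ that contain $x_1,\ldots,x_{i-1}$ but not $x_i$.

We claim that $|\bb_i|\le{n-5\choose m-1}$. For $i\ge4$, this follows from the trivial bound $|\bb_i|\le{n-1-i\choose m-1}$. For $i\le3$, note that there were $n-i$ candidates for $x_i$, and each member of $\bb$ containing $x_1,\ldots,x_{i-1}$ misses exactly $m$ of them. By the choice of $x_i$ and \eqref{eqsmall},
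$$|\bb_i|\le\frac{m}{n-i}|\bb|\le\frac m{n-4}{n-4\choose m}={n-5\choose m-1}.$$
Lemma~\ref{lemclass} and Lemma~\ref{lemkk}(ii), with $a=k-2$ and $c=m-1$, now give
\begin{equation}\label{eqd1}
d_i\ge{m-1\choose k-2}-1\qquad\text{whenever }\bb_i\ne\emptyset.
\end{equation}
For $k\ge5$, equality here requires $|\bb_i|=1$. The classes $\bb_1,\ldots,\bb_r$ are empty, and $\bb_{r+1}$ is not. For the later classes we have
\begin{equation}\label{eqd2}
d_{r+j}\ge{m-j\choose k-2}\qquad\text{for }2\le j\le k-r,
\end{equation}
with strict inequality if $\bb_{r+j}\ne\emptyset$. Indeed, for a non-empty class this follows from \eqref{eqd1}, because ${m-1\choose k-2}-{m-2\choose k-2}={m-2\choose k-3}\ge2$. If the class is empty, take any $B\in\bb$ with $x_{r+j}\notin B$. It contains $x_1,\ldots,x_r$, so at least ${m-j\choose k-2}$ of the $(k-1)$-subsets of $X\setminus B$ have $x_{r+j}$ as their first element. All of them belong to $\dd_{r+j}$.

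Combining \eqref{eqsum}, \eqref{eqd1}, \eqref{eqd2} and \eqref{eqj}, we obtain
$$|\jj_1|-|\ff|\ \ge\ \sum_{j=1}^{k-r}{m-j\choose k-2}-1\ \ge\ \sum_{j=1}^{k-t}{m-j\choose k-2}-1\ =\ |\jj_1|-|\jj_{k-t+1}|,$$
which is \eqref{eqmain2}.

Suppose that $k\ge5$ and both inequalities are equalities. The first one gives $|\bb_{r+1}|=1$ and $\bb_{r+j}=\emptyset$ for $j\ge2$. Thus $\bb$ consists of two sets with $r\ge1$ common elements, and $\ff$ lies in a copy of $\jj_{k-r+1}$. By \eqref{eqj} it has the same size as this copy, so the two coincide. If $r<t$, then the second equality gives ${m-(k-t+1)\choose k-2}=0$, that is, $n<3k-t$. This proves the second part under \eqref{eqsmall}.

\medskip
{\bf Large diversity.} Finally, let $\gamma(\ff)=|\bb|>{n-4\choose m}$. Apply the Kruskal--Katona theorem to the $m$-sets $X\setminus B$, $B\in\bb$. They contain more than ${n-4\choose k-1}$ sets of size $k-1$, none of which is in $\ff(1)$. Since $1$ has the largest degree, Theorem~\ref{thmfr} applies and gives $|\ff|\le|\hh_3|$, with equality only for copies of $\hh_2$ and $\hh_3$.

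It remains to show that $|\hh_3|\le|\ff_\mm|$ for every minimal $\mm$ with $|\bigcap\mm|\ge3$, and that the inequality is strict for $k\ge5$. This settles both parts, because $\jj_{k-t+1}$ is one of these families $\ff_\mm$. We may assume that $\{2,3,4\}\subset\bigcap\mm$. Then $\mm\subset\hh_3(\bar1)$, and $\hh_3$ satisfies \eqref{eqsmall}. Moreover, $\hh_3\ne\ff_\mm$, since $|\mm|\le k-2<{n-4\choose k-3}$. The case of the first part proved above, applied to $\hh_3$, gives the required inequality. Theorem~\ref{thmmain} is proved. \qed

\begin{proof}[Proof of Proposition~\ref{propt2}]
If \eqref{eqsmall} holds, then the proof of the second part with $t=2$ gives $|\ff|\le|\jj_{k-1}|$. Otherwise, as we have just seen, $|\ff|\le|\hh_3|=|\hh_2|$.
\end{proof}

\end{document}
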